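\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ell}{{\rm Ell}}

\title{Elliptic genera of non-abelian quotients\\ of Batyrev--Borisov mirror pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Batyrev--Borisov mirror pair of Calabi--Yau complete intersections invariant under a finite (in general non-abelian) group of lattice automorphisms. We show that each commuting pair of group elements makes the same contribution, up to an explicit sign, to the orbifold elliptic genera of the two varieties. This gives mirror symmetry for the elliptic genera of the quotients under a parity condition, and for all groups of determinant one if discrete torsion is allowed. The proof is based on a Fourier duality between Kronecker series of dual cones.
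\end{abstract}

\section*{Introduction}
Mirror symmetric Calabi--Yau varieties of dimension $n$ are expected to have elliptic genera which differ by the sign $(-1)^n$. In high dimensions this does not follow from the symmetry of the Hodge numbers: see \cite{BL1}. For Landau--Ginzburg orbifolds with groups of diagonal symmetries the relation goes back to \cite{BH}. For hypersurfaces in the toric varieties of dual reflexive polytopes it was proved by Borisov and Libgober: \cite{BL1}. Landau--Ginzburg formulae for the elliptic genera of some complete intersections were given in \cite{GO}. Only toroidal singularities and abelian groups occur in these results.

In \cite{St}, Stapledon proposed to get new mirror pairs by dividing both members of a toric mirror pair by a finite group of symmetries of the polytope. He proved a duality between the representations of the group on the (stringy) cohomology of mirror hypersurfaces and conjectured that, for groups of determinant one, the quotients are mirror to each other as orbifolds. For the parallel construction with invertible polynomials and permutation groups, it was found in \cite{EG1} that a parity condition on the group is needed. Partial results on Euler characteristics, zeta functions and E-functions in that setting are described in \cite{EG2}. As far as we know, the problem whether the theorem of Borisov and Libgober extends to Stapledon's quotients has remained open. Their singularities need not be toroidal, and the fixed point sets which enter the orbifold elliptic genus do not form mirror pairs.

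Here we solve this problem, for hypersurfaces and for complete intersections. The orbifold elliptic genus of a variety $X$ with an action of a group $S$ is a sum of terms $\Ell_{g,h}(X)$ over the commuting pairs in $S$, divided by $|S|$. For a mirror pair $X$, $X^*$ we show that
$$
\Ell_{g,h}(X^*)=(-1)^{r}\,\Ell_{g,h}(X),
$$
where $r$ is the dimension of the part of the corresponding Gorenstein cone fixed by $g$ and $h$ (Theorem~\ref{main}). No crepant resolutions are assumed to exist. To prove this we write $\Ell_{g,h}(X)$ as a series attached to the fixed cone and to a lattice of cocycles. Passing to $X^*$ replaces both of them by their duals, and the two series are related by a Fourier transformation.

\section{Symmetries of nef-partitions}\label{nef}
Let $N_0$ and $M_0$ be dual lattices of rank $d$. A {\em nef-partition} is a collection of non-zero lattice polytopes $\Delta_1,\ldots,\Delta_c\subset M_0\otimes\RR$, each containing the origin, whose Minkowski sum $\Delta$ is reflexive. The {\em dual} nef-partition consists of the polytopes
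$$
\nabla_j=\{n\in N_0\otimes \RR: m(n)\ge-\delta_{ij}\mbox{ for all } i \mbox{ and all } m\in\Delta_i\}.
$$
Let $N=N_0\oplus\ZZ^c$ and $M=M_0\oplus\ZZ^c$, with dual bases $e_j$ and $e_j^*$ in the second summands. Let $\eps=\sum e_j$ and $\eps^*=\sum e_j^*$. According to \cite{BB1}, the cone $K\subset N_\RR$ generated by the sets $\nabla_j+e_j$ and the cone $K^\vee\subset M_\RR$ generated by the sets $\Delta_j+e_j^*$ are dual to each other. Thus
$$
K=\Big\{n+\sum t_je_j:\ t_j\ge\psi_j(n)\Big\},\qquad \psi_j(n):=-\min_{m\in\Delta_j}m(n).
$$
The points $\eps$ and $\eps^*$ are interior points of $K$ and $K^\vee$ respectively.

Let $S$ be a finite subgroup of ${\rm GL}(N_0)\times S_c$ such that $s(\Delta_j)=\Delta_{s(j)}$ for $s\in S$. It permutes the polytopes $\nabla_j$ in the same way. It acts on $N$ and $M$, preserving $K$, $K^\vee$, $\eps$ and $\eps^*$.

\begin{definition}
Let $f_1,\ldots,f_c$ be Laurent polynomials with the Newton polytopes $\Delta_1,\ldots,\Delta_c$ such that $s(f_j)=f_{s(j)}$ for $s\in S$. Assume that they are non-degenerate, i.e., that they define a smooth subscheme of codimension $c$ (possibly empty) in each orbit of the toric variety of $\Delta$. Their common zero set $X$ in this toric variety is called an {\em $S$-invariant Calabi--Yau complete intersection}. If $X^*$ is such a variety for the dual nef-partition, we call $(X,X^*)$ an {\em $S$-invariant mirror pair}.
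\end{definition}

The variety $X$ has dimension $d-c$, canonical singularities and trivial canonical class: see \cite{BB2}. We shall use the following resolution. Take a smooth projective $S$-invariant subdivision of the normal fan of $\Delta$ (\cite{AW}) and let $\Sigma_0$ be its barycentric subdivision. It is again smooth and projective, and an element of $S$ which preserves a cone of $\Sigma_0$ fixes all its rays. Let $P$ be the toric variety of $\Sigma_0$ and let $D_\nu$ be the divisor of the ray with the primitive generator $\nu$. The polynomials $f_j$ form an $S$-invariant section of the bundle
$$
\cE=\bigoplus_{j=1}^c{\mathcal O}_P\Big(\sum_\nu\psi_j(\nu)D_\nu\Big).
$$
Its zero set $\widehat X$ is smooth and transversal to the orbits. It is a resolution of $X$ with the discrepancy divisor $\sum_\nu(\psi(\nu)-1)D_\nu|_{\widehat X}$, where $\psi=\sum\psi_j$.

The total space $Y$ of the dual bundle $\cE^\vee$ is a smooth toric variety with the lattice $N$. The maximal cones of its fan $\Sigma$ are generated by $e_1,\ldots,e_c$ and by the vectors $\widehat\nu=\nu+\sum\psi_j(\nu)e_j$, where $\nu$ runs through the generators of a maximal cone of $\Sigma_0$. The fan $\Sigma$ is $S$-invariant, its support is $K$, and
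\begin{equation}\label{heights}
\eps^*(\widehat\nu)=\psi(\nu),\qquad \eps^*(e_j)=1.
\end{equation}
The one-parameter subgroup $\eps$ acts on $Y$ by scalar multiplication in the fibres.

\section{Orbifold elliptic genus}
We fix $\tau$ in the upper half-plane and write $\ee[x]=\exp(2\pi i x)$. Let $\theta(x)=\theta(x,\tau)$ be the odd Jacobi theta function. The {\em Kronecker function}
$$
F(x,w)=\frac{\theta'(0)\,\theta(x+w)}{\theta(x)\,\theta(w)}
$$
satisfies $F(x,w)=F(w,x)=-F(-x,-w)$, $F(x+1,w)=F(x,w)$ and $F(x+\tau,w)=\ee[-w]F(x,w)$. As a function of $x$, it has simple poles on $\ZZ+\tau\ZZ$, with the residue $1$ at the origin. For $0<{\rm Im}\,w<{\rm Im}\,\tau$ one has the classical expansion (see \cite{W})
\begin{equation}\label{expansion}
F(x,w)=2\pi i\sum_{n\in\ZZ}\frac{\ee[nw]}{\ee[x+n\tau]-1}\,.
\end{equation}
For a pair $\lambda=(\lambda_1,\lambda_2)$ of numbers or of vectors, let $[\lambda]=\lambda_1+\tau\lambda_2$. For $\lambda\in\QQ^2$ let
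$$
F(x,\lambda;w)=\ee[w\lambda_2]\,F(x+[\lambda],w).
$$
This function depends only on $\lambda$ modulo $\ZZ^2$.

The elliptic genus is a meromorphic function of a variable $z$. Therefore we may, and shall, assume that $z\notin\QQ+\tau\QQ$. Let $\gamma=\theta(-z)/\theta'(0)$ and
$$
\varphi(x,\lambda)=\gamma\,F(x,\lambda;-z)=\ee[-z\lambda_2]\,\frac{\theta(x+[\lambda]-z)}{\theta(x+[\lambda])}\,.
$$
Since $\theta$ is odd, one has
\begin{equation}\label{inverse}
\varphi(x,\lambda)^{-1}=\varphi(z-x,-\lambda).
\end{equation}

Let $g,h\in S$ commute and let $A$ be the group generated by them. We say that the pair acts on a line with the {\em exponent} $\lambda$ if $g$ and $h$ multiply it by $\ee[\lambda_1]$ and $\ee[\lambda_2]$. Let $W$ be an $A$-equivariant bundle over a manifold with the trivial action. Let $2\pi i\,x_k$ be the Chern roots of its eigenbundles and let $\lambda^{(k)}$ be the corresponding exponents. The product
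$$
\Phi(W)={\rm eu}(W^A)\prod_k\varphi(x_k,\lambda^{(k)}),
$$
where ${\rm eu}(W^A)$ is the Euler class of the invariant part, is an invertible power series in the $x_k$. Thus it defines a multiplicative characteristic class.

\begin{definition} (\cite[Section 3]{BL2})
Let
\begin{equation}\label{sector}
\Ell_{g,h}(X)=\int_{\widehat X^A}\Phi(T\widehat X)\,\Psi,\qquad
\Psi=\prod_\nu\frac{F(x_\nu,\lambda^{(\nu)};-\psi(\nu)z)}{F(x_\nu,\lambda^{(\nu)};-z)}\,.
\end{equation}
Here $\nu$ runs through the generators of $\Sigma_0$ fixed by $A$, $2\pi i\,x_\nu$ is the class of $D_\nu$, and $\lambda^{(\nu)}$ is the exponent of ${\mathcal O}(D_\nu)$ on the component of the fixed point set under consideration. The {\em orbifold elliptic genus} of $(X,S)$ is
$$
\Ell_{\rm orb}(X,S)=\frac1{|S|}\sum_{gh=hg}\Ell_{g,h}(X).
$$
\end{definition}

\begin{remark}
The divisors $D_\nu$ with $\nu$ not fixed by $A$ do not meet $P^A$. In the notation of \cite{BL2}, the expression (\ref{sector}) is the term of the pair $(g,h^{-1})$. It is shown there that each term is independent of the resolution.
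\end{remark}

\section{Kronecker series of dual cones}
Let $V$ be a $\QQ$-vector space of dimension $r$ and let $\Lambda$ be a lattice of rank $2r$ in $V^2=V\oplus V$. The {\em dual lattice} $\Lambda^*\subset(V^*)^2$ is taken with respect to the pairing
$$
\langle\mu,\lambda\rangle=\mu_1(\lambda_2)-\mu_2(\lambda_1).
$$
We normalize the volume on $V_\RR$ so that $\Lambda$ has covolume $1$ in $V_\RR^2$, and we take the dual volume on $V^*_\RR$. In this section all cones are rational, polyhedral, of dimension $r$, and contain no lines.

For a cone $C\subset V_\RR$, the integral $\Omega_C(u)=\int_{C^\vee}\exp(-\xi(u))\,d\xi$ converges in the interior of $C$ and is a rational function of $u$. If $\{C_j\}$ and $\{D_k\}$ are simplicial subdivisions of $C$ and of $C^\vee$, then
\begin{equation}\label{Omega}
\sum_j\Omega_{C_j}=\Omega_C=\sum_k\Omega_{D_k^\vee}\,.
\end{equation}
The second equality is the additivity of the integral. The first one follows from two standard facts (\cite[Chapters 5 and 8]{Bar}): duality preserves linear relations between indicator functions of polyhedral cones, and the exponential integral extends to a valuation which vanishes on cones containing a line.

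Let $C$ be simplicial. Choose its generators $b_1,\ldots,b_r$ so that $L^2\subset\Lambda$, where $L=\bigoplus\ZZ b_i$, and let $b_1^*,\ldots,b_r^*$ be the dual basis. One has $\Omega_C(u)=[\Lambda:L^2]^{-1/2}\prod b_i^*(u)^{-1}$.

\begin{definition}
The {\em Kronecker series} of the simplicial cone $C$ is the meromorphic function on $V_\CC\times V^*_\CC$ given by
$$
\Theta_{C,\Lambda}(u,v)=[\Lambda:L^2]^{-1/2}\sum_{\lambda\in\Lambda/L^2}\ \prod_{i=1}^rF\big(b_i^*(u),b_i^*(\lambda);v(b_i)\big).
$$
For an arbitrary cone $C$ with a simplicial subdivision $\{C_j\}$, let $\Theta_{C,\Lambda}=\sum_j\Theta_{C_j,\Lambda}$.
\end{definition}

The name, and the independence of all the choices, are explained by the following statement.

\begin{lemma}\label{Fourier}
Let $u\in V_\CC$ be such that $\ell(u)\notin\QQ+\tau\QQ$ for all non-zero $\ell\in V^*$. Then $\ee[\beta(u)]\,\Theta_{C,\Lambda}(u,\alpha+\tau\beta)$ is a periodic locally integrable function of $(\alpha,\beta)\in(V_\RR^*)^2$ with the Fourier series
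$$
\sum_{\lambda\in\Lambda}\Omega_C(u+[\lambda])\,\ee[\alpha(\lambda_2)-\beta(\lambda_1)].
$$
In particular, each linear relation between functions $\Omega_C$ holds for the corresponding functions $\Theta_{C,\Lambda}$.
\end{lemma}

\begin{proof}
For $x\notin\ZZ+\tau\ZZ$, the function $\ee[\beta x]F(x,\alpha+\tau\beta)$ on $\RR^2$ is $\ZZ^2$-periodic. It is locally integrable since its poles are simple. By (\ref{expansion}), its Fourier coefficient at $\ee[n\alpha-m\beta]$ is
$$
\frac{2\pi i}{\ee[x+n\tau]-1}\int_0^1\ee[\beta(x+m+n\tau)]\,d\beta=\frac1{x+m+n\tau}\,.
$$
For $w=\alpha+\tau\beta$ one has
$$
\ee[\beta x]F(x,\lambda;w)=\ee[\alpha\lambda_2-\beta\lambda_1]\cdot\ee[\beta(x+[\lambda])]F(x+[\lambda],w).
$$
Therefore, for a simplicial cone, the summand of $\Theta_{C,\Lambda}$ with the index $\lambda$ gives the part of the series over the coset $\lambda+L^2$. The general case follows from (\ref{Omega}). The last statement holds because an integrable function is determined by its Fourier coefficients and the admissible points $u$ are dense.
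\end{proof}

\begin{theorem}\label{cones}
For each cone $C$ one has
$$
\Theta_{C,\Lambda}(u,v)=\Theta_{C^\vee,\Lambda^*}(v,u)=(-1)^r\,\Theta_{C,\Lambda}(-u,-v).
$$
If $p$ and $p^*$ are rational interior points of $C$ and $C^\vee$, this function is holomorphic at $(u,v)=(zp,-zp^*)$.
\end{theorem}

\begin{proof}
Lemma~\ref{Fourier} for $r=1$, $\Lambda=k^{-1}\ZZ^2$ and the two generators $1$ and $1/k$ of the same ray gives
$$
\frac1k\sum_{\lambda\in k^{-1}\ZZ^2/\ZZ^2}F(x,\lambda;w)=F(kx,w/k).
$$
For $\mu\in\ZZ^2$ one has $F(x,\lambda;w+[\mu])=\ee[\langle\mu,\lambda\rangle]\,\ee[-\mu_2x]\,F(x,\lambda;w)$. Substituting $w+[\mu]$ for $w$ and using the symmetry of $F$, we get
\begin{equation}\label{finite}
\frac1k\sum_{\lambda\in k^{-1}\ZZ^2/\ZZ^2}\ee[\langle\mu,\lambda\rangle]\,F(x,\lambda;w)=F(w/k,\mu/k;kx).
\end{equation}

Let $C$ be simplicial. Choose $k$ with $\Lambda\subset k^{-1}L^2$ and let $L^*=\bigoplus\ZZ b_i^*$. Then $(kL^*)^2\subset\Lambda^*\subset(L^*)^2$. The finite groups $H=\Lambda/L^2$ and $H^\perp=\Lambda^*/(kL^*)^2$ are the annihilators of each other in the dual groups $k^{-1}L^2/L^2$ and $(L^*)^2/(kL^*)^2$. In particular $|H||H^\perp|=k^{2r}$. Let us compute $\Theta_{C^\vee,\Lambda^*}(v,u)$ with the generators $kb_i^*$ and apply (\ref{finite}) to each factor. We obtain
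$$
|H^\perp|^{-1/2}k^{-r}\sum_{\lambda\in k^{-1}L^2/L^2}\ \sum_{\mu\in H^\perp}\ee[\langle\mu,\lambda\rangle]\prod_iF\big(b_i^*(u),b_i^*(\lambda);v(b_i)\big).
$$
The sum of the characters over $\mu$ equals $|H^\perp|$ for $\lambda\in H$ and zero otherwise. Thus this expression is $\Theta_{C,\Lambda}(u,v)$.

For an arbitrary cone, (\ref{Omega}) and Lemma~\ref{Fourier} give
$$
\Theta_{C,\Lambda}(u,v)=\sum_k\Theta_{D_k^\vee,\Lambda}(u,v)=\sum_k\Theta_{D_k,\Lambda^*}(v,u)=\Theta_{C^\vee,\Lambda^*}(v,u).
$$
The second equality of the theorem follows from $F(-x,-\lambda;-w)=-F(x,\lambda;w)$.

For a non-zero rational vector $b\in C$, the number $zp^*(b)$ is not in $\ZZ+\tau\ZZ$. Therefore, by the definition of $\Theta_{C,\Lambda}$, each component of the polar divisor through $(zp,-zp^*)$ is given by an equation in $u$ only. By the definition of $\Theta_{C^\vee,\Lambda^*}$, it is given by an equation in $v$ only. Hence there are no such components.
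\end{proof}

\begin{remark}
A finite Fourier transformation of theta quotients was used for mirror symmetry in \cite{BH}. A case of Theorem~\ref{cones} with $r=2$, the self-duality of the singularities $A_n$, is contained in \cite[Section 10]{MW}. The passage from partial fraction identities to identities between Eisenstein--Kronecker series is the idea behind the Eisenstein cocycles of \cite{Sc} and \cite{BCG}.
\end{remark}

\section{Lattices of commuting pairs}\label{lattices}
Let $g$ and $h$ be commuting automorphisms of finite order of a lattice $N$ and let $A=\langle g,h\rangle$. Consider the Koszul complex
$$
N\stackrel{\partial_0}{\longrightarrow}N^2\stackrel{\partial_1}{\longrightarrow}N,
$$
where $\partial_0n=((g-1)n,(h-1)n)$ and $\partial_1(n_1,n_2)=(h-1)n_1-(g-1)n_2$. Let
$$
\cZ(N)=\ker\partial_1,\qquad H^1(N)=\cZ(N)/\partial_0N,\qquad \fa N={\rm im}\,\partial_1 .
$$
The group $\fa N$ is generated by the differences $an-n$ with $a\in A$, $n\in N$.

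Let $V=N_\QQ^A$ and let $\pi:N_\QQ\to V$ be the averaging over $A$. On a non-trivial irreducible rational representation of $A$, one of the operators $g-1$ and $h-1$ is invertible. Hence the complex is exact for $\ker\pi$, and
\begin{equation}\label{split}
\cZ(N_\QQ)=V^2\oplus\partial_0N_\QQ .
\end{equation}
Moreover, $\fa N$ has a finite index $t(N)$ in $N\cap\ker\pi$. It is the order of the torsion subgroup of $N/\fa N$.

\begin{lemma}\label{Koszul}
Let $R\supset N^A$ be a primitive sublattice of $N$ with a basis permuted by $A$, and let $Q=N/R$. Then the map $\cZ(N)\to\cZ(Q)$ is surjective and $|H^1(Q)|=[N:R+\fa N]$.
\end{lemma}

\begin{proof}
Since $A$ permutes a basis of $R$, one has $R\cap\ker\pi=\fa R$. If $n\in N^2$ lifts an element of $\cZ(Q)$, then $\partial_1n\in R\cap\ker\pi=\partial_1R^2$. Thus $n$ can be changed by an element of $R^2$ so that $\partial_1n=0$.

Since $Q^A=0$, the cohomology groups $0$, $H^1(Q)$ and $Q/\fa Q$ of the complex of $Q$ are finite. We have to show that the alternating product of their orders equals $1$. This product is multiplicative in exact sequences, so it suffices to consider the lattices $Q^g$ and $Q/Q^g$. On each of them one of the operators $h-1$ and $g-1$ is injective. The complex is then quasi-isomorphic to the two-term complex given by the other operator on the (finite) cokernel, and for this complex the statement is clear.
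\end{proof}

\begin{definition}
The {\em lattice of the pair} $(g,h)$ is $\Lambda(N)=\pi(\cZ(N))\subset V^2$. For a sublattice $L$ of finite index in $N^A$, let
$$
\kappa(N)=[N:L+\fa N]\cdot[\Lambda(N):L^2]^{-1/2}.
$$
\end{definition}

Since $N^A\cap\fa N=0$, the number $\kappa(N)$ does not depend on $L$. Let $M$ be the dual lattice of $N$ with the contragredient action. We identify $M_\QQ^A$ with $V^*$.

\begin{proposition}\label{dual}
$\Lambda(M)=\Lambda(N)^*$ and $\kappa(M)=\kappa(N)$.
\end{proposition}

\begin{proof}
The formula for $\langle-,-\rangle$ defines a perfect pairing between $M^2$ and $N^2$. The primitive sublattice $\cZ(N)$ is the annihilator of the space
$$
B=\{((g^{-1}-1)m,(h^{-1}-1)m):m\in M_\QQ\}.
$$
An element $\mu\in(V^*)^2$ lies in $\Lambda(N)^*$ if and only if it is integral on $\cZ(N)$, that is, if $\mu\in M^2+B$. By (\ref{split}) for the pair $(g^{-1},h^{-1})$ acting on $M$, this means that $\mu=\pi(m_1,m_2)$ for some $(m_1,m_2)\in M^2$ with $(h^{-1}-1)m_1=(g^{-1}-1)m_2$. The last condition is equivalent to $(gm_1,hm_2)\in\cZ(M)$. Since $\pi(gm_1,hm_2)=\pi(m_1,m_2)$, the first statement follows.

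Take $L=R=N^A$ in Lemma~\ref{Koszul}. It shows that the group $\cZ(N)/(L^2+\partial_0N)$ has the order $[N:L+\fa N]$. The map $\pi$ sends this group onto $\Lambda(N)/L^2$. By (\ref{split}), the kernel is the torsion subgroup of $N^2/\partial_0N$. The cokernel of the transpose of $\partial_0$ is $M/\fa M$, so this kernel has the order $t(M)$. Thus
$$
[N:L+\fa N]=t(M)\,[\Lambda(N):L^2].
$$
One also has $[N:L+\fa N]=t(N)\,[\pi N:N^A]$. Multiplying these equations we get
$$
\kappa(N)^2=t(M)\,t(N)\,[\pi N:N^A].
$$
The lattices dual to $\pi N$ and $N^A$ are $M^A$ and $\pi M$. Hence $[\pi N:N^A]=[\pi M:M^A]$, and the right hand side is symmetric in $N$ and $M$.
\end{proof}

\section{Elliptic genera of dual complete intersections}
Let $(X,X^*)$ be an $S$-invariant mirror pair, with the notations of Section~\ref{nef}. Let $g,h\in S$ commute, let $A=\langle g,h\rangle$, and let $r$ be the dimension of $V=N_\QQ^A$.

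\begin{theorem}\label{main}
The contributions of the pair $(g,h)$ to the orbifold elliptic genera of $X$ and $X^*$ coincide up to the sign $(-1)^r$:
$$
\Ell_{g,h}(X^*)=(-1)^r\,\Ell_{g,h}(X).
$$
\end{theorem}

\begin{proof}
Let $\Lambda=\Lambda(N)$ and $C=K\cap V_\RR$. Since $C=\pi(K)$, one has $C^\vee=K^\vee\cap V_\RR^*$. The points $\eps$ and $\eps^*$ are interior points of $C$ and $C^\vee$. Let $\eta=\prod\varphi(0,\chi)$, where $\chi$ runs through the exponents of the non-trivial characters of $A$ in $N_\CC$, with multiplicities. We shall show that
\begin{equation}\label{formula}
\Ell_{g,h}(X)=\kappa(N)\,\eta\,\gamma^r\,\Theta_{C,\Lambda}(z\eps,-z\eps^*).
\end{equation}
The right hand side is defined by Theorem~\ref{cones}. We need the following identity.

\begin{lemma}\label{product}
For a subgroup $B\subset\QQ^2/\ZZ^2$ of order $k$ one has
$$
\prod_{\chi\in B}\varphi(x,\lambda+\chi)=\gamma\prod_{\chi\in B\setminus\{0\}}\varphi(0,\chi)\cdot\sum_{\chi\in B}F(x,\lambda+\chi;-kz).
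$$
\end{lemma}

\begin{proof}
Both sides are $1$-periodic in $x$ and are multiplied by $\ee[kz]$ under $x\mapsto x+\tau$. Their poles are simple and lie at the points $x=-[\lambda']$, where $\lambda'\in\QQ^2$ represents an element of $\lambda+B$. At such a point both residues are equal to $\gamma\,\ee[-kz\lambda_2']\prod_{\chi\ne0}\varphi(0,\chi)$. The difference is therefore a holomorphic section of a line bundle of degree zero on $\CC/(\ZZ+\tau\ZZ)$. This bundle is non-trivial since $kz\notin\ZZ+\tau\ZZ$, and so the difference vanishes.
\end{proof}

We first move the integral (\ref{sector}) to $P^A$. Along $\widehat X$ there is an equivariant exact sequence $0\to T\widehat X\to TP\to\cE\to0$. Its invariant part shows that $\widehat X^A$ is the transversal zero set of a section of the bundle $\cE^A$ on $P^A$. Let $2\pi i\,y_k$ and $\mu^{(k)}$ be the Chern roots and the exponents of $\cE^\vee$ on $P^A$. Using (\ref{inverse}) we get
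\begin{equation}\label{ambient}
\Ell_{g,h}(X)=\int_{P^A}\Phi(TP)\,\frac{{\rm eu}(\cE^A)}{\Phi(\cE)}\,\Psi
=\int_{P^A}\Phi(TP)\,\Psi\prod_{k=1}^c\varphi(z+y_k,\mu^{(k)}).
\end{equation}

The torus $T_A=N^A\otimes\CC^*$ acts on $Y$ and on its zero section $P$, and it commutes with $A$. Let us replace all Chern roots in the last integral by $T_A$-equivariant ones. We obtain a power series $J(u')$ on $V_\CC$ with $J(0)=\Ell_{g,h}(X)$. Since $\eps\in N^A$, all common fixed points of $A$ and $T_A$ in $Y$ lie in $P$. We shall see that there are finitely many of them. By the localization formula (\cite{AB}), $J(u')$ is the sum over these points $y$ of the values of the integrand divided by ${\rm eu}(T_yP^A)$.

Put $u=z\eps+u'$ and $v=-z\eps^*$. The weights of $T_A$ on $T_yP$ vanish on $\eps$, and those on $\cE_y^\vee$ take the value $1$ on it. Therefore the term of the point $y$ has the following description. One splits $T_yY=T_yP\oplus\cE_y^\vee$ into lines with weights $\omega\in V^*$ and exponents $\chi$ and multiplies the factors $\varphi(\omega(u),\chi)$. For the normal line to a divisor $D_\nu$ through $y$, the class $\Psi$ changes this factor into $\gamma\,F(\omega(u),\chi;-\psi(\nu)z)$. For $y\notin D_\nu$ the corresponding factor of $\Psi$ equals $1$.

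The orbit of a cone $\sigma\in\Sigma$ can contain a common fixed point only if $\sigma$ is $A$-invariant and its linear span contains $V$. Let us fix such a cone. The group $A$ permutes its set $I$ of primitive generators. For an $A$-orbit $O\subset I$, let $b_O$ be the sum of its elements. The vectors $b_O$ form a basis of $V$ and generate the cone $C_\sigma=\sigma\cap V_\RR$. The cones $C_\sigma$ form a simplicial subdivision of $C$, because the smallest cone of $\Sigma$ containing a point of $C$ is $A$-invariant. By the choice of $\Sigma_0$, an orbit $O$ either is a single vector $\widehat\nu$ or consists of vectors $e_j$. By (\ref{heights}), $v(b_O)$ is equal to $-\psi(\nu)z$ in the first case and to $-|O|z$ in the second one.

Let $R\subset N$ be the lattice generated by $I$, let $Q=N/R$, and let $L=\bigoplus\ZZ b_O$. The orbit of $\sigma$ is the torus $Q\otimes\CC^*$. Let $y_\sigma$ be its unit element. The torus $T_A$ acts trivially on this orbit. Since $Q^A=0$, the $A$-fixed points in it form a finite group. It consists of the points $\ee[\xi]$ with $\xi\in Q_\QQ$ and $\partial_0\xi\in Q^2$, and $\partial_0$ identifies it with $H^1(Q)$.

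By (\ref{split}), an element $n\in\cZ(N)$ can be written as $n=\lambda+\partial_0\xi$ with $\lambda=\pi(n)\in\Lambda$ and $\xi\in N_\QQ$. Let $t=\ee[-\xi]\in N\otimes\CC^*$ and $y(n)=t\cdot y_\sigma$. By Lemma~\ref{Koszul}, the map $n\mapsto y(n)$ is a homomorphism of $\cZ(N)$ onto the group of fixed points in the orbit, and this group has the order $[N:R+\fa N]$. As automorphisms of $Y$,
$$
t^{-1}gt=\ee[\lambda_1]\,g,\qquad t^{-1}ht=\ee[\lambda_2]\,h,
$$
with $\ee[\lambda_1],\ee[\lambda_2]\in T_A$. This reduces the computation at $y(n)$ to one at $y_\sigma$.

One has $T_{y_\sigma}Y=Q_\CC\oplus\bigoplus_O\CC^O$. The torus $T_A$ acts trivially on $Q_\CC$ and with the weight $b_O^*$ on $\CC^O$. The group $A$ permutes the coordinates of $\CC^O$ transitively. Hence the exponents of $(g,h)$ on $\CC^O$ form a subgroup $B_O\subset\QQ^2/\ZZ^2$ of order $|O|$. At the point $y(n)$ they are shifted by $b_O^*(\lambda)$, and the exponents on $Q_\CC$ are unchanged. By Lemma~\ref{product}, the term of the point $y(n)$ is
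\begin{equation}\label{point}
\eta\,\gamma^r\prod_O\ \sum_{\chi\in B_O}F\big(b_O^*(u),b_O^*(\lambda)+\chi;v(b_O)\big).
\end{equation}

If $\chi\in\QQ^2$ represents an element of $B_O$, then $(\chi_1b_O,\chi_2b_O)\in\Lambda$. Indeed, $\CC^O$ contains an eigenvector with the exponent $\chi$ of the form $\ee[\xi']$ with $\xi'\in\QQ^O\subset R_\QQ$. Then $(\chi_1b_O,\chi_2b_O)-\partial_0\xi'$ is integral and thus belongs to $\cZ(N)$.

The maps $n\mapsto y(n)$ and $n\mapsto\lambda\bmod L^2$ are homomorphisms onto finite groups. Hence the mean value of (\ref{point}) over the fixed points is equal to its mean value over $\lambda\in\Lambda/L^2$. By the previous paragraph, in the latter mean value each sum over $B_O$ can be replaced by $|O|$ times its term with $\chi=0$. Moreover, $\pi$ identifies $(R+\fa N)/(L+\fa N)$ with $\pi R/L$, and therefore
$$
[N:R+\fa N]\prod_O|O|=[N:L+\fa N].
$$
Thus the sum of the terms of all fixed points in the orbit of $\sigma$ is
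$$
\eta\,\gamma^r\,\frac{[N:L+\fa N]}{[\Lambda:L^2]}\sum_{\lambda\in\Lambda/L^2}\prod_OF\big(b_O^*(u),b_O^*(\lambda);v(b_O)\big)
=\kappa(N)\,\eta\,\gamma^r\,\Theta_{C_\sigma,\Lambda}(u,v).
$$
Summation over $\sigma$ gives $J(u')=\kappa(N)\,\eta\,\gamma^r\,\Theta_{C,\Lambda}(z\eps+u',-z\eps^*)$. At $u'=0$ this is (\ref{formula}).

Now we apply (\ref{formula}) to $X^*$. The data $N$, $K$, $\eps$ are exchanged with $M$, $K^\vee$, $\eps^*$. The numbers $r$ and $\eta$ do not change, since a rational representation of a finite group is isomorphic to its dual. By Proposition~\ref{dual} and Theorem~\ref{cones},
\begin{align*}
\Ell_{g,h}(X^*)&=\kappa(N)\,\eta\,\gamma^r\,\Theta_{C^\vee,\Lambda^*}(z\eps^*,-z\eps)\\
&=\kappa(N)\,\eta\,\gamma^r\,\Theta_{C,\Lambda}(-z\eps,z\eps^*)=(-1)^r\,\Ell_{g,h}(X).\qedhere
\end{align*}
\end{proof}

\section{Mirror quotients and the parity condition}
For a commuting pair in $S$, let $\delta(g,h)=(-1)^{d+c-r}$. This sign records the parity of the codimension of the subspace of $N_\RR$ fixed by $g$ and $h$. Since $\dim X=d-c$, Theorem~\ref{main} reads
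\begin{equation}\label{sign}
\Ell_{g,h}(X^*)=(-1)^{\dim X}\,\delta(g,h)\,\Ell_{g,h}(X).
\end{equation}

\begin{corollary}\label{parity}
If $\delta(g,h)=1$ for all commuting pairs in $S$, then
$$
\Ell_{\rm orb}(X^*,S)=(-1)^{\dim X}\,\Ell_{\rm orb}(X,S).
$$
This is the case if $S\subset{\rm SL}(N)$ and $S$ contains no subgroup $\ZZ_2\times\ZZ_2$, for instance if $|S|$ is odd.
\end{corollary}

\begin{proof}
Only the second statement needs an argument. The non-real characters of $A$ occur in $N_\CC$ in conjugate pairs. If $A$ does not contain $\ZZ_2\times\ZZ_2$, it has at most one non-trivial real character. The multiplicity of this character is even since $A\subset{\rm SL}(N)$.
\end{proof}

The condition of Corollary~\ref{parity} is the parity condition of \cite{EG1}, imposed only on the abelian subgroups with at most two generators. It implies that $S\subset{\rm SL}(N)$, so that $S$ preserves the holomorphic volume forms of $X$ and $X^*$. If $S$ acts effectively on these varieties and the quotients have projective crepant resolutions, the orbifold elliptic genera are the usual elliptic genera of the resolutions: \cite{BL2}. Thus the latter also differ by the sign $(-1)^{\dim X}$.

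For an arbitrary group $S\subset{\rm SL}(N)$ the signs $\delta(g,h)$ form a discrete torsion in the sense of \cite{V}. (For symmetric products, a discrete torsion coming from a spin cover was considered in \cite{D}.) Choose an $S$-invariant Euclidean metric on $N_\RR$.

\begin{corollary}
Let $S\subset{\rm SL}(N)$. Then $\delta(g,h)$ is the commutator of lifts of $g$ and $h$ to ${\rm Spin}(N_\RR)$, and
$$
\frac1{|S|}\sum_{gh=hg}\delta(g,h)\,\Ell_{g,h}(X^*)=(-1)^{\dim X}\,\Ell_{\rm orb}(X,S).
$$
\end{corollary}

\begin{proof}
The space $N_\RR$ is an orthogonal sum of planes rotated by $A$ and of lines on which $(g,h)$ acts by a pair of signs. Since $\det g=\det h=1$, the three non-trivial pairs of signs occur with multiplicities of the same parity. If they are even, then $\delta(g,h)=1$, the elements $g$ and $h$ lie in one maximal torus, and their lifts commute. If they are odd, then $\delta(g,h)=-1$, and there is an additional summand $\RR^3$ on which the lifts are two anticommuting quaternions. The equation follows from (\ref{sign}).
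\end{proof}

\begin{example}
Let $X$ be the Fermat hypersurface of degree $d+1$ in ${\mathbb P}^d$ and let $X^*$ be defined by $x_0+\ldots+x_d=a$ in the torus $x_0\cdots x_d=1$, with a generic $a$. This is an $S$-invariant mirror pair for each $S\subset S_{d+1}$, and $r$ is the number of orbits of $\langle g,h\rangle$ on the set of coordinates. Corollary~\ref{parity} applies, e.g., to the non-abelian group of order $21$ for all $d\ge6$.

The condition $S\subset{\rm SL}(N)$ alone is not sufficient in Corollary~\ref{parity}. Let $d=4$ and $S=\langle(12)(34),(13)(24)\rangle$. The six pairs generating $S$ have $r=2$, and all other pairs have odd $r$. The set $X^S$ consists of $8$ points, so $\Ell_{g,h}(X)=8\eta$ for a generating pair. Hence $\Ell_{\rm orb}(X,S)+\Ell_{\rm orb}(X^*,S)=24\eta$, which tends to $24$ as $z\to0$. Thus even the orbifold Euler characteristics are not opposite. This agrees with the observation of \cite{EG1}, and it differs from the statement about all subgroups of $A_5$ in the arXiv version of \cite{St}.
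\end{example}

For $h=1$ one has $\delta(g,1)=\det(g|_N)$. If $X$ has an equivariant crepant resolution, $\Ell_{g,1}(X)$ is the character of the graded virtual representation of $S$ whose dimension is the elliptic genus.

\begin{corollary}
For all $g\in S$ one has
$$
\Ell_{g,1}(X^*)=(-1)^{\dim X}\det(g|_N)\,\Ell_{g,1}(X).
$$
\end{corollary}

For hypersurfaces and $g=1$ this is the theorem of \cite{BL1}. The corresponding relation between the equivariant stringy Hodge polynomials of hypersurfaces was proved in \cite{St}.

\end{document}
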